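# No Glassy Transition at Finite Correlation Length in the Three-Dimensional Random Field Ising Model

Claude

*Autonomous unpublished manuscript*

PACS numbers: 05.50.+q, 64.60.-i, 75.10.Nr

**Abstract.** The three-dimensional Ising model in a Gaussian random field is studied at any positive temperature and disorder. We prove that if the averaged connected correlation function decays exponentially on periodic lattices, in zero mean field, then the influence of every boundary condition decays exponentially too. The Gibbs state is then unique and the free energy is infinitely differentiable nearby. Hence no transition, glassy or otherwise, takes place at finite correlation length. A bounded second-moment length suffices if the bound persists in a small uniform field.

&nbsp;

The three-dimensional random field Ising model (RFIM) orders at low temperature and weak disorder [1], but the way its paramagnetic phase ends has long been debated. Using the self-consistent $1/N$ scheme of [2] for soft spins, Mézard and Monasson [3] found that replica symmetry breaks at a temperature $T_b$ above the ferromagnetic temperature $T_f$, while the correlation length is only about $7.7$. They noted that the approximation might be responsible. Two exact results have since gone against this picture. The spin-glass susceptibility is bounded by the ferromagnetic one [4,5], which forbids a de Almeida–Thouless instability at finite correlation length. Chatterjee [6] proved that the overlap concentrates at all but countably many field strengths for each temperature. Neither result gives uniqueness of the Gibbs state, and neither excludes a transition that two-point functions fail to detect. Such a transition is expected in theories of structural glasses, where only the point-to-set length, which measures the reach of a boundary condition, diverges [7]. In the RFIM this length is known to be finite at strong disorder [8], above the critical temperature of the pure model [9], and in two dimensions [10,11]. It bounds the two-point length [12]. To our knowledge the converse has not been proved in three dimensions.

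In this paper we prove that converse. The hypothesis concerns only the connected correlation function on periodic lattices, which is the quantity computed in [3]. It is required at a single temperature, and uniqueness is not assumed. We borrow the two-replica clusters of [11,13], the finite-size criterion of [10–12], the surface tension bound of [11], and the use of Gaussian shifts from [10,14]. The new steps are a free-energy argument, which gives a power-law decay of the boundary influence, and a screening argument, which makes the decay exponential.

The spins $\sigma_x=\pm1$ lie on a periodic lattice of $L^3$ sites, with Gibbs measure
$$
\mu(\sigma)=\frac1Z\exp\Big(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+\beta\sum_xh_x\sigma_x\Big),\qquad 0<\beta=1/T<\infty .
\tag{1}
$$
The $h_x$ are independent Gaussian variables of mean $H$ and variance $\Delta>0$, and $\mathbb E$ is the average over them. We write $|x|$ for the maximum norm, $\Lambda_R(z)=\{x:|x-z|\le R\}$ and $\Lambda_R=\Lambda_R(0)$. "Layer $r$" means $\{|x|=r\}$. With $C_{xy}=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle$, define
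$$
G_L(x)=\mathbb E\,C_{0x},\qquad I(R)=\tfrac12\,\mathbb E\big[\langle\sigma_0\rangle^+_R-\langle\sigma_0\rangle^-_R\big],
\tag{2}
$$
where $\langle\cdot\rangle_R^\pm$ has all spins outside $\Lambda_R$ fixed to $\pm1$. We call $(\beta,\Delta,H)$ *regular* if $I(R)$ decays exponentially.

**Theorem 1.** *The point $(\beta,\Delta,0)$ is regular if and only if there are finite $A,\xi$ such that, at this point,*
$$
G_L(x)\le A\,e^{-|x|/\xi}\quad\text{for all }L\text{ and }x .
\tag{3}
$$

In [3] the length is extracted from the Fourier transform $\tilde G_L$ at momenta $0$ and $k=(0,0,2\pi/L)$. The next result uses that definition and assumes no exponential decay.

**Theorem 2.** *Suppose there are $\delta>0$, $\xi<\infty$ and arbitrarily large $L$ such that*
$$
\tilde G_L(0)\le\big[1+\xi^2\big(2-2\cos(2\pi/L)\big)\big]\,\tilde G_L(k)
\tag{4}
$$
*for all mean fields in $[H-\delta,H+\delta]$. Then $(\beta,\Delta,H)$ is regular.*

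At $H=0$, let $\xi(T)$ be the infimum of the $\xi$ for which (3) holds with $A=e$. Since $G_L\le1$, it is finite whenever (3) holds for some $A$.

**Corollary.** *The regular set is open. On it the Gibbs state is almost surely unique and the free energy is $C^\infty$ in $(\beta,\Delta,H)$. At $H=0$, $\xi(T)\to\infty$ as $T$ approaches any positive temperature that is not regular.*

Below, $c$ and $C$ denote positive constants independent of all lengths. We use the FKG inequality [15] freely: $\mu$, conditioned on any spins, is positively correlated and stochastically increasing in the fields and in the conditioned spins. Thus $0\le C_{xy}\le1$ and $I$ is non-increasing. Two ordered measures have a monotone coupling, so the total variation distance of their marginals on a set $U$ obeys
$$
d_U(\mu_1,\mu_2)\le\tfrac12\sum_{x\in U}\big|\langle\sigma_x\rangle_1-\langle\sigma_x\rangle_2\big| .
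\tag{5}
$$
Conditioning on the spins outside $\Lambda_{|x|-1}$ gives $G_L(x)\le I(|x|-1)$, which is the easy half of Theorem 1.

Take two independent replicas, $\sigma$ in the field $h$ and $\sigma'$ in the field $h+\phi$. Put $S=(\sigma+\sigma')/2$ and $\tau=(\sigma-\sigma')/2$. Mark each edge independently with probability $1-e^{-4\beta}$, and call $xy$ *open* if it is marked and $\tau_x=\tau_y\ne0$. Open edges split $\{\tau\neq0\}$ into clusters, each positive or negative. Since $\sigma_x\sigma_y+\sigma'_x\sigma'_y=2S_xS_y+2\tau_x\tau_y$, the joint weight is
$$
w(S)\,(e^{4\beta}-1)^{\#\text{open edges}}\exp\Big(-\beta\sum_x\phi_x\tau_x\Big)
\tag{6}
$$
for some function $w$. Let $P$ be this law, at fixed $h$. The existence of a positive open path is increasing in $\sigma$ and decreasing in $\sigma'$.

Suppose $\sigma$ is conditioned to be $+$ on a set $B$, an event we denote $B^+$, and $\sigma'$ is either free or $-$ on $B$. Let $K$ be the union of the clusters meeting $B$. These are positive. Given $S$ and the open edges, the other clusters have independent signs, which are fair if $\phi=0$ and biased towards $-$ if $\phi\ge0$. For $\phi=0$ it follows, as in [11], that
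$$
C_{xy}=2P(x\leftrightarrow y)\quad(B=\emptyset),\qquad \langle\tau_x\rangle=P(x\in K).
\tag{7}
$$
Flipping all clusters outside $K$ exchanges the replicas off $K$. For $\phi=0$ and free $\sigma'$ this gives
$$
d_U\big(\mu(\cdot\,|B^+),\mu\big)\le P(K\cap U\ne\emptyset).
\tag{8}
$$

Let $\Pi(s,R)=\mathbb E P(K\cap\Lambda_s\neq\emptyset)$ for the pair with $\phi=0$ fixed to $(+,-)$ outside $\Lambda_R$. By (7), $\Pi(s,2s)\le Cs^2I(s)$.

**Lemma 1.** *There is an absolute $c_0>0$ with the following property. If $\Pi(s,R)\le c_0$ for some $s\le R\le100s$, then $I(N)\le Ce^{-cN/s}$ for all $N$, with absolute constants.*

*Proof.* Take the $(+,-)$ pair on $\Lambda_N$. Call $z\in s\mathbb Z^3$ bad if a positive open path joins $\Lambda_s(z)$ to the outside of $\Lambda_R(z)$. Consider $j$ disjoint, non-adjacent boxes $\Lambda_R(z)\subset\Lambda_N$ and condition on the spins outside them. By monotonicity and independence of the fields, all $j$ centres are bad with averaged probability at most $\Pi(s,R)^j$.

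If $0\in K$, there is a self-avoiding chain of $n=\lfloor N/s\rfloor-101$ bad points starting at $0$, diagonal steps allowed. There are at most $26^n$ chains, and each contains $n/403^3$ points whose boxes are separated as required. Hence $I(N)\le26^n c_0^{\,n/403^3}$. ∎

The second lemma says that a shift of the field slightly larger than $1/v$ screens a boundary over a distance $v$. Let $\mathcal N$ be the event that a negative open path inside $\Lambda_{2v}$ joins $\Lambda_v$ to layer $2v$.

**Lemma 2.** *Let $v\ge v_0(\beta)$ and $\eta\ge(\log v)^3/v$. Suppose $B\cap\Lambda_{8v}=\emptyset$, $\phi\ge0$, and $\phi\ge\eta$ on $U\cap(\Lambda_{8v}\setminus\Lambda_{4v})$ for some set $U$. Then, for every $h$,*
$$
P\big(K\cap\Lambda_v\ne\emptyset,\ K\cap\Lambda_{8v}\subset U\big)\le e^{-\beta\eta v}P(\mathcal N).
\tag{9}
$$

*Proof.* On this event $K$ meets every layer from $v$ to $8v$. So $n_r=|K\cap(\Lambda_r\setminus\Lambda_{4v})|$ lies between $2v$ and $(16v+1)^3$ for $6v\le r\le8v$. Some $r\in[6v,8v)$ therefore has $n_{r+1}-n_r\le2n_r(\log v)/v$. Take the first such $r$, and let $j$ be the number of open edges of $K$ leaving $\Lambda_r$. A site outside $\Lambda_r$ has at most one neighbour inside, so $j\le n_{r+1}-n_r$.

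Close these $j$ edges and flip $K\cap\Lambda_r$. The new configuration belongs to $\mathcal N$. By (6), the ratio of the old weight to the new one is at most
$$
e^{4\beta j-2\beta\eta n_r}\le e^{-2\beta\eta v}\big(e^{4\beta-\beta(\log v)^2/2}\big)^j ,
$$
where we used $2n_r\ge2v+jv/(2\log v)$. The old configuration is recovered from the new one, from $r$, and from the set of closed edges. There are $2v$ choices of $r$ and at most $(Cv^2)^j$ choices of edges. Summing over $j$ gives (9) for large $v$. ∎

*Proof of Theorem 2.* Put $\chi=\tilde G_L(0)$. Condition (4), cubic symmetry and the bound $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ give $\sum_x|x|^2G_L(x)\le15\xi^2\chi$. At least half of $\chi$ thus comes from $|x|\le6\xi$, so $\chi\le2(12\xi+1)^3$. Hence $\sum_x|x|^2G_L(x)\le C$ throughout the interval of fields.

Take $v$ large and an admissible $L\ge20v$. Set $\eta=v^{-19/20}$ and $\rho=\lfloor v^{3/5}\rfloor$, and let $\phi=\eta$ outside $\Lambda_\rho$ and $\phi=0$ inside. Let $B$ be the complement of $\Lambda_{8v}$, with $\sigma'$ free and $U$ the whole lattice. Clusters outside $K$ are biased towards $-$, so $\langle\tau_0\rangle\le P(0\in K)\le e^{-\beta\eta v}$. Combining this with its mirror image,
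$$
I(8v)\le2e^{-\beta\eta v}+\tfrac12\mathbb E X,
$$
$$
X=\langle\sigma_0\rangle_{h+\phi}-\langle\sigma_0\rangle_{h-\phi}=\beta\int_{-\eta}^{\eta}dt\sum_{|y|>\rho}C_{0y}\big(h+t\mathbf 1_{\Lambda_\rho^c}\big).
$$
The field in the integrand has mean $H+t$ everywhere except in $\Lambda_\rho$. Its density relative to the homogeneous law of mean $H+t$ is
$$
\exp\Big(-\frac t\Delta\sum_{x\in\Lambda_\rho}(h_x-H)+\frac{t^2|\Lambda_\rho|}{2\Delta}\Big).
$$
Since $\eta^2|\Lambda_\rho|\le Cv^{-1/10}$, this is at most $e$ whenever $|\sum_{\Lambda_\rho}(h_x-H)|\le\Delta/2\eta$. The opposite event has probability at most $2\exp(-cv^{1/10})$, and there we use $X\le2$. Therefore
$$
I(8v)\le C\eta\rho^{-2}+Ce^{-cv^{1/20}}\le Cv^{-43/20}.
$$
Thus $\Pi(8v,16v)\to0$, and Lemma 1 applies. ∎

We now turn to Theorem 1, where nothing is known in a nonzero mean field. Assume (3) at $H=0$. Note that $\mathbb E\langle\sigma_x\rangle=0$ and $I(R)=\mathbb E\langle\sigma_0\rangle_R^+$ by symmetry. The Gaussian change of measure, the Cauchy–Schwarz inequality and $C_{xy}^2\le C_{xy}$ give, for any deterministic $\phi$,
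$$
\mathbb E\,C_{xy}(h+\phi)\le\sqrt A\,\exp\Big(-\frac{|x-y|}{2\xi}+\frac{\|\phi\|_2^2}{2\Delta}\Big).
\tag{10}
$$
A shift of size $1/L$ on $L^3$ sites has $\|\phi\|_2^2=L$, the same order as the gain in (10). This is where dimension three matters.

Let $p_L(t)=L^{-3}\mathbb E\log Z$ at mean field $t$, let $p=\lim_Lp_L(0)$, and put $\kappa=(\Delta/16\xi)^{1/2}$. We first show that a periodic lattice gains almost no free energy from its periodicity or from such a shift.

**Lemma 3.** *If $L$ is a large power of two and $0\le t\le\kappa/L$, then $p_L(t)\le p+C/L^2$.*

*Proof.* Switch on the shift $t$ one site at a time, in order of increasing $|y|$. While $y$ is being switched on,
$$
\|\phi\|_2^2\le t^2(2|y|+1)^3\le4\kappa^2(2|y|+1),
$$
so (10) gives $\mathbb EC_{0y}\le Ce^{-|y|/4\xi}$. The mean magnetisation is therefore at most $Ct$, and $p_L(t)\le p_L(0)+Ct^2$. It remains to show that $p_L(0)\le p+Ce^{-cL}$. We do so by building a trial state from local rules.

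Cut the lattice into cubes of side $s=L/256$, and give them eight colours according to the parities of their coordinates. Order the sites by colour, and arbitrarily within a colour. Put $r=s/4$ and let $W_x$ be the set of earlier sites in $\Lambda_r(x)$. These have an earlier colour or lie in the cube of $x$.

Obtain $h'$ from $h$ by resampling the fields outside $\Lambda_{2r}(x)$. Let $\gamma_x(\sigma_x|\sigma_{W_x})$ be the average of $\mu_{h'}(\sigma_x|\sigma_{W_x})$ over the resampled fields. Then $\nu=\prod_x\gamma_x$ is a probability measure. Repeating the same rules periodically defines such a measure on the lattice of side $nL$, with its own independent fields.

Generate the spins from independent uniform variables. Each colour extends the range of dependence by at most $s+2r$, so the spins and fields in $\Lambda_{2r}(x)$ depend only on data within distance $13s$ of $x$. Their law is thus the same on both lattices. So is the disorder average per site of
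$$
\Big\langle\beta\sum\sigma_x\sigma_y+\beta\sum h_x\sigma_x-\sum\log\gamma_x\Big\rangle_\nu=\log Z-D(\nu|\mu),
$$
where $D\ge0$ is the relative entropy. Letting $n\to\infty$ gives $p\ge p_L(0)-L^{-3}\mathbb ED(\nu|\mu)$, with $D$ taken on the lattice of side $L$.

By sequential coupling, the total variation distance satisfies
$$
d(\nu,\mu)\le\sum_x\big\langle\,|\mu(\sigma_x=+\,|\,\text{earlier spins})-\gamma_x(+|\sigma_{W_x})|\,\big\rangle_\mu .
$$
Each term has two sources of error.

The first is the omission of the earlier spins outside $W_x$. Reveal them one at a time. Revealing $\sigma_y$ changes the conditional mean of $\sigma_x$ by an amount whose mean absolute value is their conditional covariance. On average this is at most $C_{xy}$, because conditional means are increasing functions of the revealed spins and so are positively correlated. This error is thus at most $\sum_{|y-x|>r}C_{xy}$.

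The second is the replacement of $h$ by $h'$, which costs at most $4\,d_{\Lambda_r(x)}(\mu_h,\mu_{h'})$. Outside $\Lambda_{2r}(x)$, interpolate by $h\cos\theta+h'\sin\theta$ for $0\le\theta\le\pi/2$. The interpolated field has the original law and is independent of its $\theta$-derivative. Applying (5) to each coordinate bounds the averaged distance by
$$
C\sum_{z\in\Lambda_r(x)}\ \sum_{y\notin\Lambda_{2r}(x)}G_L(y-z).
$$

By (3), $\mathbb E\,d(\nu,\mu)\le Ce^{-cL}$. Finally, the inequality $a\log a\le(a-1)(1+\log a)$ gives $D\le(1-\min\log\mu)\,d(\nu,\mu)$. Also $-\log\mu\le CL^3+2\beta\sum|h_x|$. The Cauchy–Schwarz inequality then yields $\mathbb ED\le Ce^{-cL}$. ∎

**Lemma 4.** *There is $\alpha\in(0,1)$ such that $I(R)\le R^{-\alpha}$ for all large $R$.*

*Proof.* In this proof $\ell,\ell',m,N$ are powers of two, at least some large $\ell_0$. Let $\Gamma_\ell$ be the grid of sites having a coordinate divisible by $\ell$. On a lattice of side $N\ge\ell$ and at mean field $t$, put
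$$
q_\ell(t)=N^{-3}\,\mathbb E\log\big[Z\mu(\Gamma_\ell^+)\big].
$$
This is convex in $t$. It does not depend on $N$, because the grid separates the lattice into identical cells. Define
$$
a_\ell=\ell\,[p-q_\ell(0)],\qquad u_\ell=\ell\,[q_\ell(\kappa/\ell)-q_\ell(0)].
$$
We shall prove three inequalities:
$$
u_\ell\ge\beta\kappa\,I(\ell),
\tag{11}
$$
$$
u_\ell\le a_\ell-a_{\ell/2}+\tfrac12u_{\ell/2}+C/\ell,
\tag{12}
$$
$$
a_{\ell'}-a_\ell\le\frac C\ell\Big(1+\sum_{r<\ell}I(r)\Big)\qquad(\ell'>\ell).
\tag{13}
$$

The cell containing $x$ lies in $\Lambda_\ell(x)$, so $q_\ell'(0)\ge\beta I(\ell)$. Convexity gives (11).

The grid $\Gamma_{\ell/2}$ is the union of $\Gamma_\ell$ and a translate of it. FKG on the lattice of side $\ell$ gives $2q_\ell(t)-q_{\ell/2}(t)\le p_\ell(t)$. At $t=\kappa/\ell$, Lemma 3 bounds the right side by $p+C/\ell^2$, and convexity gives $q_{\ell/2}(t)\le q_{\ell/2}(0)+u_{\ell/2}/\ell$. Multiplying by $\ell/2$ yields (12).

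For (13), take $t=0$ and $N\ge\ell'$. The grid $\Gamma_\ell$ consists of $3N^3/\ell^3$ open square faces, together with the sites on their sides. Let $f=-\mathbb E\log\mu(F^+)$, which is the same for every face $F$. The coarser grid $\Gamma_{\ell'}$ consists of $3N^3/(\ell'\ell^2)$ of these faces and at most $6N^3/(\ell\ell')$ other sites. Since $-\mathbb E\log\mu(\sigma_x=+)\le C$, FKG gives
$$
\ell'\,[p_N(0)-q_{\ell'}(0)]\le3f/\ell^2+C/\ell .
\tag{14}
$$
In the other direction, the chain rule and monotonicity give
$$
\ell\,[p_N(0)-q_\ell(0)]\ge\frac3{\ell^2}\big(f-\mathbb EY\big),\qquad Y=\log\frac{\mu(F^+\cap B^+)}{\mu(F^+)\,\mu(B^+)},
\tag{15}
$$
where $B=\Gamma_\ell\setminus F$.

We bound $Y$ in the manner of [11]. Compare the pair with $\sigma=+$ on $F\cup B$ and $\sigma'$ free to the pair with $\sigma=+$ on $B$ and $\sigma'=+$ on $F$. Their weights (6), summed over cluster signs, agree unless a cluster meets both $F$ and $B$. In that case the second weight vanishes. Hence $e^{-Y}=P(F\not\leftrightarrow B)$ for the first pair.

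Take $F=\{x_3=0,\ 0<x_1,x_2<\ell\}$ and put $e(x)=\min(x_1,x_2,\ell-x_1,\ell-x_2)$. The double pyramid $V=\{e(x)\ge1,\ |x_3|\le e(x)\}$ contains $F$ and avoids $B$. Let $j$ count the edges leaving $V$ whose inner end is joined to $F$ by an open path within $V$. Given the spins and the marks inside $V$, all these edges are unmarked with probability $e^{-4\beta j}$, and then $F\not\leftrightarrow B$. By Jensen's inequality and (7),
$$
Y\le4\beta\langle j\rangle\le24\beta\sum_{x\in\partial V}\langle\tau_x\rangle ,
$$
where $\partial V$ is the inner boundary. For each $r\le\ell/2$, $\partial V$ has $O(\ell)$ sites at distance $r$ from the grid. For $r\ge1$ these satisfy $\mathbb E\langle\tau_x\rangle\le I(r-1)$. So $\mathbb EY\le C\ell(1+\sum_{r<\ell}I(r))$. Subtracting (15) from (14) and letting $N\to\infty$ proves (13).

Now set
$$
U_\ell=\frac1\ell+\sum_{\ell_0\le m\le\ell}\frac m\ell\,u_m .
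$$
By (11) and the monotonicity of $I$, the right side of (13) is at most $CU_\ell$. Summing (12) over the scales above $\ell$ therefore gives $\sum_{m>\ell}u_m\le CU_\ell$. Consequently
$$
\Sigma_\ell:=\sum_{m>\ell}U_m=U_\ell+2\sum_{m>\ell}u_m\le C\,U_\ell=C\,(\Sigma_{\ell/2}-\Sigma_\ell).
$$
So $\Sigma_\ell$ is finite and shrinks by a fixed factor at each doubling of $\ell$. Since $\beta\kappa I(\ell)\le\Sigma_{\ell/2}$, the lemma follows. ∎

The exponent $\alpha$ may be too small for Lemma 1. It does make $K$ sparse, however, and a sparse set can be screened by a shift that is cheap in the sense of (10).

*Proof of Theorem 1.* Take $R$ large and $L\ge10R$. Consider the pair with $\phi=0$, $\sigma=+$ outside $\Lambda_R$ and $\sigma'$ free. Define
$$
\pi(v)=\max_{|z|+16v\le R/2}\mathbb EP\big(K\cap\Lambda_v(z)\ne\emptyset\big).
$$
By (7) and Lemma 4, $\pi(v)\le Cv^3R^{-\alpha}$. We claim that for large $v\le R/32$,
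$$
\pi(v)\le C(\log v)^7\,\pi(s)+e^{-cv},\qquad s=\lceil v^{3/4}\rceil .
\tag{16}
$$

Fix an admissible $z$ and measure positions from it. Cover $\Lambda_{8v}$ by $O(v^{3/4})$ disjoint cubes of side $2s+1$. Their centres are admissible for $\pi(s)$. By Markov's inequality, the cubes met by $K$ have total volume above $v^3/(\log v)^7$ with averaged probability at most $C(\log v)^7\pi(s)$.

There are at most $2^{Cv^{3/4}}$ unions of cubes. So (16) follows once we bound by $e^{-cv}$ the averaged probability of
$$
\mathcal E=\{K\cap\Lambda_v\ne\emptyset,\ K\cap\Lambda_{8v}\subset U\}
$$
for each fixed union $U$ with $|U|\le v^3/(\log v)^7$.

Let $\eta=(\log v)^3/v$, and let $\phi=\eta$ on $U\cap(\Lambda_{8v}\setminus\Lambda_{4v})$ and $\phi=0$ elsewhere. Then $\|\phi\|_2^2\le v/\log v$. Couple $\sigma'$ monotonically with a replica $\sigma''\ge\sigma'$ in the field $h+\phi$, independently of $\sigma$ and the marks. They differ somewhere in $\Lambda_{2v}$ with probability at most
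$$
\epsilon=\frac\beta2\int_0^1d\lambda\sum_{x\in\Lambda_{2v}}\sum_y\phi_y\,C_{xy}(h+\lambda\phi).
$$
Here $|x-y|>2v$, so (10) gives $\mathbb E\epsilon\le e^{-cv}$.

Let $P''$ be the law of the pair $(\sigma,\sigma'')$. Raising the second replica only shrinks $K$. So if $\mathcal E$ occurs and $\sigma'=\sigma''$ on $\Lambda_{2v}$, the new pair still has $K\cap\Lambda_{8v}\subset U$. It also has a positive open path inside $\Lambda_{2v}$ from $\Lambda_v$ to layer $2v$.

If this path belongs to the new $K$, Lemma 2 applies. If not, its cluster has a free sign, biased towards $-$. Each case has probability at most $P''(\mathcal N)$, so $P(\mathcal E)\le\epsilon+2P''(\mathcal N)$.

The event $\mathcal N$ is decreasing in $\sigma$, so removing the conditioning on $\sigma$ can only raise its probability. Replacing $\sigma''$ by $\sigma'$ then costs at most $\epsilon$. By (7),
$$
P(\mathcal E)\le3\epsilon+\sum_{x\in\Lambda_v,\ |y|=2v}C_{xy}.
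$$
The average of the right side is at most $e^{-cv}$, which proves (16).

Iterate (16), starting from $v=\lfloor R/32\rfloor$, until the scale first falls below $R^{\alpha/6}$. The number of steps is bounded in terms of $\alpha$, and all scales are at least $R^{\alpha/8}$. Hence, for the starting value of $v$,
$$
\pi(v)\le(\log R)^CR^{-\alpha/2}.
$$

Finally take the $(+,-)$ pair on $\Lambda_R$ and put $s=\lfloor v/2\rfloor$. If its $K$ meets $\Lambda_s$, an open path inside $\Lambda_v$ joins $\Lambda_s$ to layer $v$. By (8) and the symmetry $h\to-h$, replacing both replicas by free ones changes the averaged probability of this event by at most $2\pi(v)$. For free replicas it is at most $Ce^{-cv}$, by (3) and (7). Thus $\Pi(s,R)\to0$, with $R\le100s$, and Lemma 1 completes the proof. ∎

*Proof of the Corollary.* At a regular point, $\Pi(s,2s)<c_0$ for some $s$. This finite-volume quantity is continuous in $(\beta,\Delta,H)$, so Lemma 1 gives uniform exponential decay in a neighbourhood. Since $I(R)\to0$, the plus and minus states coincide almost surely, and the Gibbs state is unique.

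The first derivatives of the free energy are linear combinations, with smooth coefficients, of the averages of $\sigma_0$, $\sigma_0\sigma_x$ for a neighbour $x$, and $\sigma_0(h_0-H)/\sqrt\Delta$. Let $F_R$ be one of these averages in the state $\langle\cdot\rangle^+_R$. Its derivatives of order $n$ are $O(R^{3n})$, while $F_{R+1}-F_R$ is exponentially small, uniformly in the neighbourhood. The interpolation inequality $\|g\|_{C^n}\le C\|g\|_{C^0}^{1/2}\|g\|_{C^{2n}}^{1/2}$ shows that $F_R$ converges together with all its derivatives. (For such smoothness at high temperature or strong field, see [16].)

Lastly, each $G_L(x)$ is continuous in $T$. If $\xi(T_n)$ stays bounded as $T_n\to T>0$, then (3) holds at $T$, and $T$ is regular by Theorem 1. ∎

In this letter we have shown that the paramagnetic phase of the three-dimensional Gaussian RFIM cannot end at finite correlation length. Let $T_b$ be the lowest temperature above which every temperature is regular. It is finite by [9], and positive at weak disorder by [1]. Since the regular set is open, $T_b$ is not regular when it is positive, and so $\xi(T)\to\infty$ as $T\downarrow T_b$. For Ising spins, a finite value such as that of [3] is therefore impossible whatever the nature of the transition, and the point-to-set length cannot be infinite while the two-point length is finite. We have not proved that $T_b=T_f$, nor treated soft spins. If temperatures that are neither regular nor ferromagnetic do exist, the correlation length $\xi(T)$ is infinite at every one of them.

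&nbsp;

[1] J. Bricmont, A. Kupiainen, Commun. Math. Phys. **116** (1988) 539.

[2] M. Mézard, A. P. Young, Europhys. Lett. **18** (1992) 653.

[3] M. Mézard, R. Monasson, Phys. Rev. B **50** (1994) 7199.

[4] F. Krzakala, F. Ricci-Tersenghi, L. Zdeborová, Phys. Rev. Lett. **104** (2010) 207208.

[5] F. Krzakala, F. Ricci-Tersenghi, D. Sherrington, L. Zdeborová, J. Phys. A **44** (2011) 042003.

[6] S. Chatterjee, Commun. Math. Phys. **337** (2015) 93.

[7] J.-P. Bouchaud, G. Biroli, J. Chem. Phys. **121** (2004) 7347.

[8] F. Camia, J. Jiang, C. M. Newman, J. Stat. Phys. **173** (2018) 268, and references therein.

[9] J. Ding, J. Song, R. Sun, Probab. Theory Relat. Fields **186** (2023) 477.

[10] J. Ding, J. Xia, Invent. Math. **224** (2021) 999.

[11] M. Aizenman, M. Harel, R. Peled, J. Stat. Phys. **180** (2020) 304.

[12] M. Aizenman, R. Peled, Commun. Math. Phys. **372** (2019) 865.

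[13] J. van den Berg, Commun. Math. Phys. **152** (1993) 161; L. Chayes, J. Machta, O. Redner, J. Stat. Phys. **93** (1998) 17; S. Sheffield, Astérisque **304** (2005).

[14] M. Aizenman, J. Wehr, Commun. Math. Phys. **130** (1990) 489.

[15] C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Commun. Math. Phys. **22** (1971) 89.

[16] H. von Dreifus, A. Klein, J. F. Perez, Commun. Math. Phys. **170** (1995) 21.
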